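\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Latin squares with few transversals:\\ a one-page proof without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luria proved that for $n\equiv3\pmod 6$ some Latin square of order $n$ has at most $\bigl((1+o(1))\,2n/(3e^2)\bigr)^n$ transversals. We give a one-page proof that quotes only Jensen's inequality and Stirling's formula. As a separate application of the method, we obtain the same bound for all odd $n$, with $1/\sqrt2$ in place of $2/3$.
\end{abstract}

\section{Introduction}

We regard a Latin square of order $n$ as a set of $n^2$ \emph{entries} $(r,c,s)$, each consisting of a row, a column and a symbol. Any two coordinates determine the entry. A \emph{transversal} is a set of $n$ entries using every row, column and symbol once. Let $t(n)$ be the minimum number of transversals in a Latin square of order $n$. For even $n$ we have $t(n)=0$, and Wanless~\cite{Wanless} asked for upper bounds when $n$ is odd.

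\paragraph{Previous results.}
Taranenko~\cite{Taranenko} proved that every Latin square has at most $((1+o(1))n/e^2)^n$ transversals. Glebov and Luria~\cite{GL} showed that this is tight, and asked whether $t(n)$ has the same form for odd $n$. Dai, Divoux and Kelly~\cite{DDK} showed that it does not: using squares of Egan and Wanless~\cite{EW}, they proved $t(n)\le(n/e^{2.117})^n$ for large $n\equiv3\pmod6$. The best known bound is the following.

\begin{theorem}[Luria~\cite{Luria}]\label{thm:main}
As $n\to\infty$ through integers $n\equiv3\pmod6$,
\[
t(n)\le\left((1+o(1))\frac{2n}{3e^2}\right)^n .
\]
\end{theorem}

The only earlier proof we know is Luria's. He shifts one block in a $3\times3$ array of cyclic squares, and solves a system of nine linear equations to describe how a transversal can be distributed among the blocks. A checksum then shows that each transversal lies in the diagonal blocks or avoids them. To count the two kinds, he quotes a bound on perfect matchings in regular hypergraphs with small codegrees~\cite[Theorem~3.1]{Queens}. That bound carries most of the work. Its proof uses the entropy chain rule, a continuous random ordering of the vertices, a separate treatment of exceptional edges, and an integral estimate.

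\paragraph{What is new.}
Section~\ref{sec:proof} is a complete proof of Theorem~\ref{thm:main}, with two simplifications.
\begin{enumerate}
\item The block-profile lemma is not needed. One double count, $a+3b=n$, takes its place.
\item Neither the hypergraph theorem nor entropy is needed. We show that the random greedy algorithm outputs each individual transversal with probability at least some $p$, so there are at most $1/p$ transversals. This takes one expectation and one use of Jensen's inequality.
\end{enumerate}
Section~\ref{sec:odd} is not used for Theorem~\ref{thm:main}. It applies the same method to a new square and proves the following result. To our knowledge, no exponential improvement on Taranenko's bound for $t(n)$ was known for odd $n$ not divisible by~$3$.

\begin{theorem}\label{thm:odd}
As $n\to\infty$ through all odd integers,
\[
t(n)\le\left((1+o(1))\frac{n}{\sqrt2\,e^2}\right)^n .
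\]
\end{theorem}

\paragraph{What is borrowed.}
The shifted block and the resulting dichotomy are Luria's. The square in Section~\ref{sec:proof} is his construction carried out in $\Z_n$ instead of $\Z_3\times\Z_{n/3}$. Summing $s-r-c$ over a transversal goes back to Euler, and in this form is the $\Delta$-lemma of~\cite{Evans,WW}. The asymptotic bound in Lemma~\ref{lem:count} also follows from the entropy theorem of~\cite{DDK}, so our contribution there is the short proof. Averaging over a random order is familiar from proofs of Br\'egman's theorem~\cite{AS,Rad} and from~\cite{GL,Queens}. Counting through the probabilities of a random search is an idea of Knuth~\cite{Knuth}. Glock and Sgueglia~\cite{GS} also replace an entropy count by convexity, in a different problem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:square}
For $n\equiv3\pmod6$ there is a Latin square of order $n$ with $2n^2/3$ red entries and $n^2/3$ blue entries in which every transversal is monochromatic.
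\end{lemma}

\begin{proof}
In the addition table of $\Z_n$, the rows and columns divisible by $3$ form a subsquare. Add $3$ to every symbol in this subsquare. This only permutes its symbols, so the table remains Latin. Entries in the subsquare have all three coordinates divisible by $3$, and the other entries have at most one. Colour red the $3\cdot\frac n3\cdot\frac{2n}3$ entries with exactly one coordinate divisible by $3$, and colour the rest blue.

Suppose a transversal has $a$ red entries and $b$ entries in the subsquare. Counting its coordinates divisible by $3$ gives
\[
a+3b=n .
\]
Summing $s-r-c$ over its entries gives $3b\equiv-n(n-1)/2\equiv0\pmod n$, since $n$ is odd. Hence $n$ divides $a$, so $a=0$ or $a=n$.
\end{proof}

\begin{lemma}\label{lem:count}
Fix $\alpha>0$. Let $S$ be a set of at most $\alpha n^2$ entries of a Latin square of order $n\ge3$. Then the number of transversals contained in $S$ is at most
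\[
M:=\prod_{j=1}^n\Bigl(1+\frac{\alpha j^2}{n}\Bigr)\le\left((1+o(1))\frac{\alpha n}{e^2}\right)^n .
\]
\end{lemma}

\begin{proof}
Pick entries of $S$ one at a time, for as long as possible. At each step choose uniformly among the \emph{available} entries, those sharing no row, column or symbol with an earlier pick. Probabilities of distinct outputs sum to at most $1$, so it suffices to show that any given transversal $T\subseteq S$ is the output with probability at least $1/M$.

For an ordering of $T$, let $N_j$ be the number of entries available once all but the last $j$ entries of $T$ have been picked. The process picks $T$ in this order with probability $1/(N_1\cdots N_n)$.

Now take the ordering uniformly at random. Exactly $j$ entries of $T$ are counted by $N_j$. An entry of $S\setminus T$ shares its row, column and symbol with three entries of $T$, which are distinct because two coordinates determine an entry. It is counted by $N_j$ exactly when all three are among the last $j$. This has probability $\binom j3/\binom n3\le(j/n)^3$, so
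\begin{equation}\label{eq:mean}
\E N_j\le j+\alpha n^2(j/n)^3=j\Bigl(1+\frac{\alpha j^2}{n}\Bigr).
\end{equation}
The function $1/(x_1\cdots x_n)=\exp(-\sum_j\log x_j)$ is convex for positive $x_j$. Summing over the $n!$ orderings and applying Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Pr(\text{the output is }T)=n!\;\E\frac1{N_1\cdots N_n}\ge\frac{n!}{\E N_1\cdots\E N_n}\ge\frac1M .
\end{equation}

To estimate $M$, put $k=\lceil\sqrt{n/\alpha}\,\rceil$. The $j$th factor of $M$ is at most $\frac\alpha n(j+k)^2$, so $M\le(\alpha/n)^n\bigl((n+k)!\bigr)^2$. Finally, $(n+k)!\le n!\,(n+k)^k=((1+o(1))n/e)^n$ by Stirling's formula.
\end{proof}

Apply Lemma~\ref{lem:count} with $\alpha=2/3$ to each colour class in Lemma~\ref{lem:square}. The square has at most $2M\le\bigl((1+o(1))\,2n/(3e^2)\bigr)^n$ transversals. This proves Theorem~\ref{thm:main}.\qed

\section{A further application: all odd orders}\label{sec:odd}

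We now prove Theorem~\ref{thm:odd}. Write $n=2m-1$ with $m\ge2$.

\paragraph{The square.}
Label the rows, columns and symbols by pairs $(x,\eps)$, with \emph{level} $x\in\{1,\dots,m\}$ and \emph{sign} $\eps\in\Z_2$. The pairs $(m,0)$ and $(m,1)$ are identified as a single label $\infty$, so there are $n$ labels. Let $L$ consist of $\omega=(\infty,\infty,\infty)$ and all triples $\bigl((x,\eps_1),(y,\eps_2),(z,\eps_3)\bigr)$ of the following three types:
\[
\begin{array}{lll}
A:& x+y+z=m, & \eps_1+\eps_2+\eps_3=0;\\[2pt]
B:& x+y+z=2m, & (\eps_1,\eps_2,\eps_3)=(y+\tau,\,z+\tau,\,x+\tau)\text{ for some }\tau\in\Z_2;\\[2pt]
C:& x+y+z=2m-1,\ \ x,y,z<m, & (\eps_1,\eps_2,\eps_3)=(y+\tau,\,z+\tau,\,x+\tau)\text{ for some }\tau\in\Z_2.
\end{array}
\]
The set $L$ is invariant under cyclic rotation of the three coordinates. To see that it is a Latin square, it therefore suffices to check that each row $(x,\eps_1)$ and column $(y,\eps_2)$ lie together in exactly one triple.
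\begin{itemize}
\item If both are $\infty$, the only triple is $\omega$.
\item If exactly one is $\infty$, only type $B$ is possible. Then $z=2m-x-y$, and the sign of the label other than $\infty$ determines $\tau$.
\item If $x+y<m$, only type $A$ is possible, and it determines $z$ and $\eps_3$.
\item If $x,y<m$ and $x+y\ge m$, only types $B$ and $C$ are possible. They offer the consecutive levels $z=2m-x-y\le m$ and $z=2m-1-x-y\ge1$. The sign rule requires $\tau\equiv\eps_1-y$ and $z\equiv\eps_2-\tau\pmod 2$. This selects exactly one of the two levels and determines $\eps_3$.
\end{itemize}
The last two cases each account for $n^2/2+O(n)$ cells, and the last splits evenly between $B$ and $C$. Thus $|A|=n^2/2+O(n)$, while $|B|$ and $|C|$ are both $n^2/4+O(n)$.

\begin{lemma}\label{lem:odd}
Every transversal of $L$ has fewer than $n/2$ entries in $A$, and avoids $B$ or avoids $C$.
\end{lemma}

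\begin{proof}
Let the transversal have $a,b,c,d$ entries in $A,B,C,\{\omega\}$ respectively. The levels of the $n$ labels sum to $m^2$. Counting entries and summing levels gives
\[
a+b+c+d=2m-1,\qquad ma+2mb+(2m-1)c+3md=3m^2 .
\]
Eliminating $b$ yields $a+c/m=m-2+d$. Since $d\le1$, we get $a\le m-1<n/2$. Also $m$ divides $c$, so $c\in\{0,m\}$.

If $c=0$, the transversal avoids $C$. If $c=m$, then $a=m-3+d$ and $b=2-2d$. Here $d=0$ is impossible, because row $\infty$, column $\infty$ and symbol $\infty$ would then need three distinct entries of type $B$. So $d=1$ and $b=0$.
\end{proof}

\paragraph{The count.}
The proof of Lemma~\ref{lem:count} allows weights. Give the entries $u\in S$ weights $w(u)\in(0,1]$ with total at most $\alpha n^2$, and put $w(T)=\prod_{u\in T}w(u)$. Pick available entries with probability proportional to their weights, and let $N_j$ be the total available weight. A given ordering of $T$ is now picked with probability $w(T)/(N_1\cdots N_n)$. The bound~\eqref{eq:mean} still holds, since the entries of $T$ contribute at most $j$ to $N_j$. As in~\eqref{eq:jensen}, the output is $T$ with probability at least $w(T)/M$. Summing over the transversals in $S$ gives
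\begin{equation}\label{eq:weighted}
\sum_{T\subseteq S}w(T)\le M .
\end{equation}

Take $S=L\setminus B$ or $S=L\setminus C$, with weight $1/2$ on $A$ and weight $1$ on the rest of $S$. The total weight is $n^2/2+O(n)$, so~\eqref{eq:weighted} applies for any fixed $\alpha>1/2$ once $n$ is large. By Lemma~\ref{lem:odd}, each transversal $T$ of $L$ lies in one of these two sets and has $w(T)\ge2^{-n/2}$. Hence
\[
t(n)\le2\cdot2^{n/2}M\le\left((1+o(1))\frac{\sqrt2\,\alpha n}{e^2}\right)^n .
\]
Since $\alpha>1/2$ was arbitrary, Theorem~\ref{thm:odd} follows.\qed

\end{document}
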